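\documentclass{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{q}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\bc}{bc}
\DeclareMathOperator{\bp}{bp}

\title{The Ramsey Exponents of Subcube Intersection Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R_d(k,l)$ be the least $n$ such that any $n$ subcubes of $\{0,1\}^d$ include either $k$ with a common point or $l$ which are pairwise disjoint. Johnson and Markstr\"om showed that for fixed $l$ and large $k$ this number lies between roughly $kd^{1-2/(l+1)}$ and $2kd^{l-2}$, and they left its true growth open. We determine the exponent of $d$ for every $l\geq3$: if $k\geq d$ then
\[
R_d(k,l)=k\,d^{\lfloor\log_2(l-1)\rfloor-o(1)}.
\]

The same exponent governs two older problems. We show that $d^{\lfloor\log_2(l-1)\rfloor+o(1)}$ is the number of points needed, in the worst case, to pierce a family of axis-parallel boxes in $\mathbb{R}^d$ with no $l$ pairwise disjoint members. It is also the largest chromatic number of a $K_l$-free graph which is an edge-disjoint union of $d$ complete bipartite graphs. This settles the exponent in the Alon--Saks--Seymour problem for every fixed clique number.

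Our main tool is a product construction which removes all rainbow triangles from a graph whose edges are coloured with boundedly many colours. It costs almost nothing in either the independence ratio or the biclique cover number.
\end{abstract}

\section{Introduction}

Suppose that a family of sets has no $l$ pairwise disjoint members. Must some point lie in a large proportion of them? For intervals on a line a proportion $1/(l-1)$ can be guaranteed. For axis-parallel boxes in $\mathbb{R}^d$ there is still a positive proportion, but it decreases with the dimension. Our aim is to find how fast it decreases.

Johnson and Markstr\"om \cite{JM} studied this question for subcubes of $\{0,1\}^d$, phrasing it as a Ramsey problem for intersection graphs. Part of their motivation was the model of approval voting of Berg, Norine, Su, Thomas and Wollan \cite{BNSTW}. A voter who has firm views on some of $d$ binary issues, and is indifferent to the others, accepts a subcube of the possible outcomes. We are then asking how much of a society can be satisfied by one outcome if no $l$ voters are pairwise irreconcilable.

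The bounds in \cite{JM} place the reciprocal of this proportion between $d^{1-2/(l+1)-o(1)}$ and $2d^{l-2}$. The lower bound comes from blowing up an ordinary Ramsey graph on $d$ vertices. Using the recent graphs of Brada\v{c} \cite{Bra} raises it to $d^{1-1/(l-1)-o(1)}$, which is the limit of that method. We will show that the correct exponent is $\lfloor\log_2(l-1)\rfloor$. Thus it is $1$ for $l=3,4$, it is $2$ for $l=5,6,7,8$, and so on.

For boxes it is more usual to ask for the piercing number, the least number of points which together meet every box. When $d$ is fixed and $l$ grows, this is known up to factors polynomial in $\log\log l$; see Tomon \cite{Tom}. When $l$ is fixed and $d$ grows, the published bounds differ by a power of $d$. For $l=3$, Fon-Der-Flaass and Kostochka \cite{FK} proved that $d+1$ points suffice and that $\Omega(\sqrt d/\log d)$ may be needed. We determine the exponent here too, again for every $l$.

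There is also a connection with graph colouring. Alon, Saks and Seymour conjectured that an edge-disjoint union of $d$ bicliques (complete bipartite graphs) has chromatic number at most $d+1$. Huang and Sudakov \cite{HS} disproved this and G\"o\"os \cite{Goos} showed that no polynomial bound holds. After work of Balodis, Ben-David, G\"o\"os, Jain and Kothari \cite{BBGJK} and of Pabbaraju \cite{Pab}, the maximum is known to be $2^{\Theta(\log^2d)}$ (for upper bounds see Fox \cite{Fox}). We find the exact exponent when the clique number is fixed. In particular, the conjecture holds for $K_4$-free graphs, while $K_5$-free graphs may need $d^{2-o(1)}$ colours.

In all three problems the upper bound comes from a known halving argument, and our contribution is the lower bound. Halving is efficient when any large collection of pairwise disjoint subcubes is separated as if by a binary tree: one coordinate splits the collection in two, further coordinates split the two parts, and so on. The difficulty is to exclude every other way of being pairwise disjoint while keeping the dimension small. We do this using digraphs which have no short directed cycles but in which every small set of vertices is dominated.

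We now fix some notation. Logarithms are to base 2. A subcube is written as a vector $u\in\{0,1,*\}^d$, with $*$ marking the free coordinates. Families are finite and may have repeated members. We will work with the \emph{disjointness graph} of a family, which is the complement of its intersection graph. For a graph $G$ let $\omega(G)$, $\alpha(G)$ and $\chi(G)$ be its clique, independence and chromatic numbers, and let
\[
\rho(G)=\alpha(G)/|V(G)|.
\]
Let $\bc(G)$ be the least number of bicliques in $G$ which cover its edges, and $\bp(G)$ the least number which partition them.

As noted in \cite{JM}, $G$ is the disjointness graph of a family of subcubes of $\{0,1\}^d$ if and only if $\bc(G)\leq d$. The two sides of the $i$th biclique consist of the subcubes with $u_i=0$ and those with $u_i=1$. Pairwise intersecting subcubes or boxes have a common point (the Helly property). So the independent sets of $G$ are the subfamilies with a common point, and $\chi(G)$ is the piercing number.

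Section 2 states the results on subcubes and boxes and reduces them to one construction. Sections 3 and 4 carry out this construction, and Section 5 adapts it to biclique partitions. We finish with some open questions.

\section{Ramsey problems}

Following \cite{JM}, let $R_d(k,l)$ be the least $n$ such that every family of $n$ subcubes of $\{0,1\}^d$ contains $k$ with a common point or $l$ which are pairwise disjoint. Our main result is the following.

\begin{theorem}\label{ramsey:thm}
Let $l\geq3$, $s=\lfloor\log(l-1)\rfloor$ and $\epsilon>0$. If $k\geq d\geq d_0(l,\epsilon)$ then
\[
kd^{s-\epsilon}<R_d(k,l)\leq(k-1)\sum_{i=0}^s\binom{d}{i}+1.
\]
The upper bound holds for all $k$ and $d$.
\end{theorem}

Some error term is necessary, since $R_d(k,3)=O(kd/\log d)$ by \cite{JM}. The condition $k\geq d$ is also essentially best possible when $l=2^s+1$. Indeed, a disjointness graph with no $K_l$ and no independent $k$-set has maximum degree less than $R_d(k,l-1)$. Hence $R_d(k,l)\leq kR_d(k,l-1)$, and for $l=2^s+1$ this is $O(k^2d^{s-1})$.

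By a box we mean a product of closed bounded intervals.

\begin{theorem}\label{box:thm}
Let $l,s,\epsilon$ be as above. Every family of boxes in $\mathbb{R}^d$ with no $l$ pairwise disjoint members can be pierced by $(2d+1)^s$ points. If $d\geq d_0(l,\epsilon)$ then some such family needs at least $d^{s-\epsilon}$ points.
\end{theorem}

Both lower bounds come from the next theorem, which is proved in Section~4.

\begin{theorem}\label{cover:thm}
For every integer $s\geq1$, every $\epsilon>0$ and all sufficiently large $d$, there is a graph $G$ with
\[
\bc(G)\leq d,\qquad\omega(G)\leq2^s,\qquad\rho(G)\leq d^{-s+\epsilon}.
\]
\end{theorem}

These graphs are very large. To reach values of $k$ as small as $d$ we take a random sample. This is a standard step when there are few maximal independent sets (see \cite{MuV}, and the remark of Pach and Tardos at the end of \cite{Tom}).

\begin{lemma}\label{sample:lem}
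Suppose that $\bc(G)\leq d\leq k$ and $n\leq k/(6\rho(G))$. Then we can choose $n$ vertices of $G$, with repetition allowed, so that no independent set contains $k$ of them.
\end{lemma}

\begin{proof}
Represent $G$ by subcubes of $\{0,1\}^d$. The subcubes through any one point form an independent set, and every independent set lies in one of these $2^d$ sets. Choose $n$ vertices uniformly and independently. The probability that one of these sets contains $k$ of them is at most
\[
2^d\binom{n}{k}\rho(G)^k\leq2^d\left(\frac{en\rho(G)}{k}\right)^k\leq2^d\left(\frac e6\right)^k<1.\qedhere
\]
\end{proof}

The upper bounds below use the divide and conquer method of K\'arolyi \cite{Kar} and of Fon-Der-Flaass and Kostochka \cite{FK}. We include the details for completeness. Note that $2^s<l\leq2^{s+1}$.

\begin{proof}[Proof of Theorem \ref{ramsey:thm}]
Take $G$ from Theorem \ref{cover:thm} with $\epsilon/2$ in place of $\epsilon$. Lemma \ref{sample:lem} gives $\lfloor kd^{s-\epsilon/2}/6\rfloor$ subcubes of which no $k$ have a common point and no $2^s+1$ are pairwise disjoint. This proves the lower bound.

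For the upper bound, let $g(d,s)$ be the largest piercing number of a family of subcubes of $\{0,1\}^d$ with no $2^{s+1}$ pairwise disjoint members. Then $g(0,s)=1$, and $g(d,0)=1$ by the Helly property. Let $d,s\geq1$. The subfamilies with $u_d=0$ and with $u_d=1$ cannot both have $2^s$ pairwise disjoint members. So one of them, say the second, can be pierced by $g(d-1,s-1)$ points. All the other subcubes meet the facet $x_d=0$, and their traces on it have the same disjointness graph as the subcubes themselves. Hence
\[
g(d,s)\leq g(d-1,s-1)+g(d-1,s),
\]
which gives $g(d,s)\leq\sum_{i=0}^s\binom di$. If no point lies in $k$ of the subcubes then there are at most $(k-1)g(d,s)$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{box:thm}]
Represent the graph $G$ of Theorem \ref{cover:thm} by subcubes and take their convex hulls. These boxes have disjointness graph $G$, so their piercing number is $\chi(G)\geq1/\rho(G)\geq d^{s-\epsilon}$.

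For the upper bound, define $b(d,s)$ for boxes as we defined $g(d,s)$ for subcubes. Again $b(0,s)=b(d,0)=1$. Let $d,s\geq1$. A family with no $2^s$ pairwise disjoint members can be pierced by $b(d,s-1)$ points. For any other family, take the least $z$ such that the half-space $x_d\leq z$ contains $2^s$ pairwise disjoint members. Neither of the half-spaces $x_d<z$ and $x_d>z$ contains $2^s$ pairwise disjoint members. The remaining boxes meet the hyperplane $x_d=z$, and taking traces on it preserves their disjointness graph. So by induction
\[
b(d,s)\leq b(d-1,s)+2b(d,s-1)\leq(2d-1)^s+2(2d+1)^{s-1}\leq(2d+1)^s.\qedhere
\]
\end{proof}

\section{Rainbow triangles}

Let $\Gamma_1,\dots,\Gamma_t$ be graphs on a common vertex set, not necessarily edge-disjoint. A triangle is \emph{rainbow} if its three edges lie in $\Gamma_a$, $\Gamma_b$ and $\Gamma_c$ respectively for some distinct $a,b,c$. The following lemma is the key to our construction.

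\begin{lemma}\label{rainbow:lem}
Let $t$ and $K$ be positive integers. For every sufficiently large real $D$ there are graphs $\Gamma_1,\dots,\Gamma_t$ on a common vertex set which have no rainbow triangle and satisfy
\[
\bc(\Gamma_a)\leq D,\qquad\rho(\Gamma_a)\leq D^{-K}\qquad\text{for all }a\in[t].
\]
\end{lemma}

Colourings with no rainbow triangle and no large set missing a colour arise in the multicolour Erd\H os--Hajnal conjecture (see Problem 4 of \cite{CFR}). For the recent failure of that conjecture see Hajebi \cite{Haj}. What matters for us is that the biclique covers can be made small as well.

We will need a theorem of Anbalagan, Huang, Lovett, Norin, Vetta and Wu \cite{AHLNVW}, who deduced it from a result of Haight \cite{Hai} on sumsets. They prove it for any prescribed girth. We write $i\to j$ for an arc, and say that $i$ \emph{dominates} a set $J$ if $i\to j$ for all $j\in J$.

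\begin{theorem}[Anbalagan et al.]\label{digraph:thm}
For every $L$ there is a finite digraph with no directed cycle of length $1$, $2$ or $3$ in which every set of at most $L$ vertices is dominated by some vertex.
\end{theorem}

From this we deduce a statement about set systems. Call $X\subseteq U$ \emph{large} if $|X|\geq|U|/2$.

\begin{lemma}\label{sets:lem}
For every integer $R\geq2$ there is a non-empty finite set $U$, and for each large $X\subseteq U$ a set $Z(X)\subseteq U$ of size $|U|/R$, with the following property. Any three large sets, not necessarily distinct, can be ordered as $X_1,X_2,X_3$ so that
\[
X_1\cap Z(X_2)\cap Z(X_3)\neq\emptyset.
\]
\end{lemma}

\begin{proof}
Let $T$ be the digraph of Theorem \ref{digraph:thm} with $L=2R^2$. Put $U=[R]^{V(T)}$, and for $i\in V(T)$ put $Z_i=\{u\in U:u_i=1\}$.

Let $X$ be large. Call a set $B$ of one or two vertices of $T$ \emph{bad for $X$} if $X\cap\bigcap_{j\in B}Z_j=\emptyset$. For a uniformly random element of $U$ the events $Z_j$ are independent and have probability $1/R$. So if there were $R^2$ pairwise disjoint bad sets we would have
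\[
|X|\leq(1-R^{-2})^{R^2}|U|<|U|/2.
\]
Let $J(X)$ be the union of a maximal collection of pairwise disjoint bad sets. Then $|J(X)|\leq2R^2$ and $J(X)$ meets every set which is bad for $X$. Choose a vertex $i(X)$ dominating $J(X)$, and define $Z(X)=Z_{i(X)}$.

Now take three large sets. The corresponding vertices $i(X)$ induce an acyclic subdigraph of $T$, so one of them sends no arc to any of the three. Order the sets so that this vertex is $i(X_1)$. Then neither $i(X_2)$ nor $i(X_3)$ lies in $J(X_1)$. Hence $\{i(X_2),i(X_3)\}$ is not bad for $X_1$, as required.
\end{proof}

We will use the following count several times. Suppose that a graph $\Gamma$ on a product set is defined by requiring equality in $e$ specified coordinates, each taking $q$ values, and adjacency in graphs $F_1,\dots,F_j$ in $j\geq1$ other specified coordinates. Any further coordinates are unrestricted. Then
\begin{equation}\label{count:eq}
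\bc(\Gamma)\leq q^e\prod_{i=1}^j\bigl(2\bc(F_i)\bigr),\qquad
\bp(\Gamma)\leq q^e\prod_{i=1}^j\bigl(2\bp(F_i)\bigr).
\end{equation}
To see this, choose the $e$ common values, and choose a biclique from a cover of each $F_i$ together with an ordering of its two sides. Each choice gives a biclique of $\Gamma$ with ordered sides, and these cover all ordered pairs of adjacent vertices. If we started from partitions then each ordered pair is covered exactly once. In that case we obtain a partition of $E(\Gamma)$ by identifying choices which differ by reversing all the orderings.

\begin{proof}[Proof of Lemma \ref{rainbow:lem}]
Apply Lemma \ref{sets:lem} with $R=16tK$. Let $m=|U|$, and note that $m\geq R$ and that $m$ does not depend on $D$. Put $q=\lfloor D^{R/(2tm)}\rfloor$ and let $F$ be the complete graph on $[q]$. For large $D$ we have $\bc(F)\leq\lceil\log q\rceil\leq q^{1/(4m)}$.

The vertex set is $W=[q]^{[t]\times U}$. For $a\in[t]$ and large $X\subseteq U$, join $w$ and $w'$ in $\Gamma_{a,X}$ if
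\begin{align*}
&w(a,u)\text{ and }w'(a,u)\text{ are adjacent in }F&&\text{for all }u\in X,\text{ and}\\
&w(b,u)=w'(b,u)&&\text{for all }b\neq a\text{ and }u\in Z(X).
\end{align*}
Let $\Gamma_a$ be the union of the $\Gamma_{a,X}$ over all large $X$.

Suppose that a triangle has edges in $\Gamma_{a_1,X_1}$, $\Gamma_{a_2,X_2}$ and $\Gamma_{a_3,X_3}$, where $a_1,a_2,a_3$ are distinct. After reordering the edges, there is some $u\in X_1\cap Z(X_2)\cap Z(X_3)$. The coordinate $(a_1,u)$ is unchanged along the second and third edges but changes along the first. This is impossible, so there is no rainbow triangle.

By (\ref{count:eq}), for large $D$ we have
\begin{equation}\label{cost:eq}
\bc(\Gamma_a)\leq\sum_X\bc(\Gamma_{a,X})\leq2^mq^{tm/R}\bigl(2q^{1/(4m)}\bigr)^m\leq q^{2tm/R}\leq D.
\end{equation}

Finally, let $S\subseteq W$ with $|S|\geq q^{-m/4}|W|$, and let $a\in[t]$. By averaging, at least $q^{3m/4}$ members of $S$ agree in all the coordinates $(b,u)$ with $b\neq a$. We regard them as points of $[q]^U$ and use the following property of $F$.
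\begin{itemize}
\item[$(\dagger)$] Any set of at least $q^{3m/4}$ points of $[q]^U$ contains two which are adjacent in $F$ in at least $m/2$ coordinates.
\end{itemize}
This holds because at most $2^mq^{m/2}<q^{3m/4}$ points differ from a given point in fewer than $m/2$ coordinates. The two points it provides are adjacent in $\Gamma_{a,X}$ for some large $X$, so $S$ is not independent in $\Gamma_a$. Since $q\geq D^{R/(4tm)}$ for large $D$, we conclude that
\[
\rho(\Gamma_a)\leq q^{-m/4}\leq D^{-R/(16t)}=D^{-K}.\qedhere
\]
\end{proof}

Next we show how to combine these graphs with arbitrary graphs $G_1,\dots,G_t$. The product $G\times\Gamma$ has vertex set $V(G)\times V(\Gamma)$, with $(v,w)$ adjacent to $(v',w')$ if $vv'\in E(G)$ and $ww'\in E(\Gamma)$. If the $\Gamma_a$ have no rainbow triangle then neither do the $G_a\times\Gamma_a$. The next lemma bounds the effect on the independence ratio.

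\begin{lemma}\label{product:lem}
Let $G_1,\dots,G_t$ be graphs on $V$. Let $\Gamma_1,\dots,\Gamma_t$ be graphs on $W$ with $\bc(\Gamma_a)\leq D$ and $\rho(\Gamma_a)\leq\delta$ for all $a$. Then
\[
\rho\left(\bigcup_{a=1}^t(G_a\times\Gamma_a)\right)\leq D^t\rho\left(\bigcup_{a=1}^tG_a\right)+\delta.
\]
\end{lemma}

\begin{proof}
Fix a cover of each $\Gamma_a$ by at most $D$ bicliques. Let $I$ be independent in $\bigcup_a(G_a\times\Gamma_a)$ and put $I_v=\{w:(v,w)\in I\}$. Call $v$ \emph{heavy} if $|I_v|>\delta|W|$. In this case $I_v$ contains an edge of every $\Gamma_a$, so it meets both sides of some biclique $B_a(v)$ in the cover of $\Gamma_a$.

Suppose that heavy vertices $v,v'$ have the same list $(B_1,\dots,B_t)$. Then for every $a$ there is an edge of $\Gamma_a$ from $I_v$ to $I_{v'}$. As $I$ is independent, $vv'$ lies in no $G_a$. There are at most $D^t$ lists, so the heavy vertices can be split into at most $D^t$ independent sets of $\bigcup_aG_a$. Each heavy vertex contributes at most $|W|$ to $|I|$, and each other vertex contributes at most $\delta|W|$. The bound follows.
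\end{proof}

\section{The lower bound}

We will use two classical facts. The first is due to Erd\H os \cite{Erd}.

\begin{theorem}[Erd\H os]\label{girth:thm}
For every $g$ there is $c>0$ such that, for all sufficiently large $h$, there is a graph $H$ on $h$ vertices with no cycle of length at most $g$ and with $\rho(H)\leq h^{-c}$.
\end{theorem}

The second is a well-known consequence of the work of Gallai \cite{Gal}.

\begin{lemma}\label{gallai:lem}
If the edges of a complete graph on at least two vertices are coloured with no rainbow triangle, then some colour forms a connected spanning subgraph.
\end{lemma}

\begin{proof}
This is clear for two vertices. Otherwise delete a vertex $v$, and by induction take a colour $a$ which connects the rest. If some edge at $v$ has colour $a$ then we are done. If not, then $vx$ and $vy$ have the same colour whenever $xy$ has colour $a$. So all edges at $v$ have the same colour, and this colour is connected and spanning.
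\end{proof}

We start from a finite geometry and place a random blow-up of a sparse graph in each of its blocks. This step follows the ideas of Alon and R\"odl \cite{AR}, Dudek and R\"odl \cite{DR}, and Mattheus and Verstraete \cite{MaV}. We use only boundedly many parallel classes of blocks, so that we can treat them as colours and apply the results of Section 3.

\begin{proof}[Proof of Theorem \ref{cover:thm}]
Let $\gamma>0$ be small in terms of $s$ and $\epsilon$. Take $c$ from Theorem \ref{girth:thm} with $g=2^s+1$, and put
\[
t=\left\lceil\frac{s+1}{c\gamma}\right\rceil,\qquad K=\left\lceil\frac{st}{\gamma}\right\rceil.
\]
Let $p$ be a prime which is large in terms of all of these, and regard $1,\dots,t$ as distinct elements of $\mathbb{F}_p$. Let $H$ be the graph of Theorem \ref{girth:thm} on $h=\lceil p^\gamma\rceil$ vertices.

Let $V$ be the set of the $p^{s+1}$ polynomials of degree at most $s$ over $\mathbb{F}_p$. For each $f\in V$ and $a\in[t]$ choose a label $\lambda_a(f)\in V(H)$, uniformly and independently. Join $f$ and $f'$ in $G_a$ if
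\[
f(a)=f'(a)\qquad\text{and}\qquad\lambda_a(f)\lambda_a(f')\in E(H).
\]
The edges of $H$ can be partitioned into at most $h$ stars. Taking one biclique for each star and each value of $f(a)$ shows that $\bp(G_a)\leq ph$.

Put $k_0=tph$. We claim that the labels can be chosen so that $\alpha(\bigcup_aG_a)<k_0$. If $I$ is independent in $\bigcup_aG_a$ then each of the sets
\[
I_{a,z}=\{\lambda_a(f):f\in I,\ f(a)=z\}\qquad(a\in[t],\ z\in\mathbb{F}_p)
\]
is independent in $H$. There are at most $2^{k_0}$ systems $(I_{a,z})$ of independent sets of $H$. Fix one of them. The probability that a given $f$ satisfies $\lambda_a(f)\in I_{a,f(a)}$ for all $a$ is at most $h^{-ct}\leq1/|V|$, and these events are independent for different $f$. So the probability that at least $k_0$ polynomials do so is at most
\[
\binom{|V|}{k_0}|V|^{-k_0}\leq\frac1{k_0!}<2^{-k_0}.
\]
The claim follows by a union bound. Fix such labels, so that $\rho(\bigcup_aG_a)\leq thp^{-s}$.

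Now take $\Gamma_1,\dots,\Gamma_t$ from Lemma \ref{rainbow:lem} with $D=p^{\gamma/t}$, and define
\[
G=\bigcup_{a=1}^t(G_a\times\Gamma_a).
\]
By (\ref{count:eq}) and Lemma \ref{product:lem}, for large $p$ we have
\begin{equation}\label{main:eq}
\bc(G)\leq4tphD\leq p^{1+3\gamma},\qquad
\rho(G)\leq p^\gamma thp^{-s}+p^{-s}\leq p^{-s+3\gamma}.
\end{equation}

Suppose that $G$ has a clique $Q_0$ with $2^s+1$ vertices. Each vertex is a pair $(f,w)$, and the polynomials $f$ occurring in $Q_0$ are distinct because the $G_a$ have no loops. Give each edge of $Q_0$ one colour $a$ for which it lies in $G_a\times\Gamma_a$. This colouring has no rainbow triangle. Moreover each colour class is bipartite. Indeed, $\lambda_a$ would map an odd cycle of colour $a$ to an odd closed walk in $H$ of length at most $2^s+1$, and $H$ has no such walk.

We construct sets $Q_0\supseteq Q_1\supseteq\dots\supseteq Q_s$ with $|Q_r|>2^{s-r}$, and colours $a_0,\dots,a_s$, as follows. Given $Q_r$, which has at least two vertices, Lemma \ref{gallai:lem} provides a colour $a_r$ which is connected and spanning on $Q_r$. It follows that all polynomials occurring in $Q_r$ take the same value at $a_r$. If $r<s$, let $Q_{r+1}$ be a larger side of the bipartition of colour $a_r$ on $Q_r$.

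Since $Q_{r+1}$ spans no edge of colour $a_r$, the colours $a_0,\dots,a_s$ are distinct. So $Q_s$ gives two distinct polynomials of degree at most $s$ which agree at $s+1$ points. This contradiction shows that $\omega(G)\leq2^s$.

Finally, given large $d$, use Bertrand's postulate to choose $p$ between $\frac12d^{1/(1+3\gamma)}$ and $d^{1/(1+3\gamma)}$. Then (\ref{main:eq}) gives $\bc(G)\leq d$ and
\[
\rho(G)\leq2^sd^{-(s-3\gamma)/(1+3\gamma)}\leq d^{-s+\epsilon},
\]
provided that $\gamma$ was chosen small enough.
\end{proof}

\section{Ramsey problems with biclique partitions}

The condition $\bp(G)\leq d$ says that $G$ can be represented by subcubes of $\{0,1\}^d$ so that any two disjoint subcubes conflict in exactly one coordinate. In the voting model, no two voters are opposed on more than one issue. This restriction turns out not to change the exponent.

\begin{theorem}\label{partition:thm}
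Theorem \ref{cover:thm} holds with $\bp(G)$ in place of $\bc(G)$. Consequently, for each fixed $l\geq3$, the largest chromatic number of a $K_l$-free graph $G$ with $\bp(G)\leq d$ is
\[
d^{\lfloor\log(l-1)\rfloor-o(1)}.
\]
\end{theorem}

The proof of Theorem \ref{ramsey:thm} already gives the upper bound $\sum_{i=0}^s\binom di$ on this chromatic number. For $l=4$ this is the bound $d+1$ conjectured by Alon, Saks and Seymour. So $4$ is exactly the smallest clique number at which their conjecture fails.

We will need the fact that no polynomial bound holds when the clique number is unrestricted \cite{Goos,BBGJK}. This was not used for Theorems \ref{ramsey:thm} and \ref{box:thm}.

\begin{theorem}[G\"o\"os; Balodis et al.]\label{goos:thm}
For every $C$ and all sufficiently large $d$ there is a graph $G$ with $\bp(G)\leq d$ and $\chi(G)>d^C$.
\end{theorem}

This supplies a substitute for the complete graph $F$ in the proof of Lemma~\ref{rainbow:lem}.

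\begin{lemma}\label{gadget:lem}
Fix $m\geq1$. For all sufficiently large $q$ there is a graph $F$ on $[q]$ with $\bp(F)\leq q^{1/(4m)}$ and the following property. Suppose that $r\geq0$ and that $S\subseteq[q]^m$ has $|S|\geq q^{m-r}$. Then there is $X\subseteq[m]$ with $|X|\geq m-2r$ such that, for every $Y\subseteq X$, some $x,y\in S$ satisfy
\[
x_u=y_u\text{ for all }u\in Y,\qquad x_uy_u\in E(F)\text{ for all }u\in X\setminus Y.
\]
\end{lemma}

\begin{proof}
Let $d=\lfloor q^{1/(4m)}\rfloor$, which we may assume is at least $6$. By Theorem \ref{goos:thm} there is a graph $G$ with $\bp(G)\leq d$ and $\chi(G)>2dq$. Representing $G$ by subcubes and discarding repeats, we may assume that $|V(G)|\leq3^d$. Some induced subgraph of $G$ has $\rho\leq1/q$. Otherwise, repeatedly removing a largest independent set would colour $G$ with at most $2dq$ colours, since $3^d(1-1/q)^{2dq}<1$. Apply Lemma \ref{sample:lem} to this subgraph with $n=q$ and $k=d$. Join two elements of $[q]$ if the corresponding chosen vertices are adjacent. This gives a graph $F$ with $\bp(F)\leq d$ and $\alpha(F)<d$.

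Put $\theta=q^{1/2}/m$. Call a non-empty subset of $[q]^j$ \emph{thick} if every axis-parallel line which meets it contains at least $\theta$ of its points. If we fix some coordinates of a thick set to the values taken by one of its points, then the resulting fibre is thick in the remaining coordinates.

We claim that a thick subset of $[q]^j$, with $j\leq m$, contains points $x,y$ which are adjacent in $F$ in every coordinate. This is trivial for $j=0$. For $j\geq1$ the first coordinate takes at least $\theta$ values $z$. By induction, the fibre over each such $z$ contains points $x^z,y^z$ which are adjacent in all the other coordinates. For each of these coordinates $u$, record which biclique in a fixed partition of $F$ contains the edge $x^z_uy^z_u$, and on which side $x^z_u$ lies. There are at most $(2d)^{m-1}$ possible records, and for large $q$
\[
(2d)^{m-1}\alpha(F)\leq2^{m-1}q^{1/4}<\theta.
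\]
So two values $z,z'$ which are adjacent in $F$ have the same record. The points $x^z$ and $y^{z'}$ prove the claim.

It remains to find a thick set, for which we use an argument of Raz and McKenzie \cite{RM}. Write $S_X$ for the projection of $S$ onto the coordinates in $X$, and choose $X$ to maximise $|S_X|q^{-|X|/2}$. Comparing $X$ with $[m]$ gives
\[
q^{|X|/2}\geq|S_X|q^{-|X|/2}\geq q^{m/2-r},
\]
so $|X|\geq m-2r$. Comparing $X$ with $X\setminus\{u\}$ gives $|S_{X\setminus\{u\}}|\leq q^{-1/2}|S_X|$ for each $u\in X$. Hence at most $|S_X|/\theta$ axis-parallel lines meet $S_X$.

As long as some line contains at least one but fewer than $\theta$ of the remaining points of $S_X$, delete those points. Each line is used at most once, so fewer than $|S_X|$ points are deleted, and what remains is thick. Given $Y\subseteq X$, pass to a non-empty fibre of this set in which the coordinates in $Y$ are fixed. Apply the claim there, and lift the resulting pair to $S$.
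\end{proof}

We also need an analogue of Lemma \ref{rainbow:lem} which prevents an edge from having two colours.

\begin{lemma}\label{disjoint:lem}
Let $t$ and $K$ be positive integers. For every sufficiently large real $D$ there are pairwise edge-disjoint graphs $\Phi_1,\dots,\Phi_t$ on a common vertex set with $\bp(\Phi_a)\leq D$ and $\rho(\Phi_a)\leq D^{-K}$ for all $a$.
\end{lemma}

\begin{proof}
We may assume that $t\geq2$. Take $T$ from Theorem \ref{digraph:thm} with $L=6K$. Put $A=V(T)\times[t]$, $m=|A|$ and $q=\lfloor\sqrt D\rfloor$, and take $F$ from Lemma \ref{gadget:lem}. For $u=(i,a)\in A$ let
\[
P(u)=\{(j,b)\in A\setminus\{u\}:i\not\to j\}.
\]
This set is non-empty, as it contains $(i,b)$ for $b\neq a$. Join $x,y\in[q]^A$ in $\Phi_u$ if $x_u=y_u$ and $x_vy_v\in E(F)$ for all $v\in P(u)$. Let $\Phi_a=\bigcup_i\Phi_{(i,a)}$.

Since $T$ has no directed cycle of length $1$ or $2$, any distinct $u,v\in A$ satisfy $v\in P(u)$ or $u\in P(v)$. In the first case the coordinate $v$ changes along every edge of $\Phi_u$ and along no edge of $\Phi_v$, and the second case is symmetric. So the graphs $\Phi_u$ are pairwise edge-disjoint, and hence so are the $\Phi_a$. By (\ref{count:eq}), for large $D$
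\[
\bp(\Phi_a)\leq mq\bigl(2q^{1/(4m)}\bigr)^m\leq q^2\leq D.
\]

Now let $a\in[t]$ and let $S\subseteq[q]^A$ with $|S|\geq q^{m-3K}$. Take $X$ from Lemma \ref{gadget:lem}, so that $|A\setminus X|\leq6K$. Choose $i\in V(T)$ such that $i\to j$ for every $(j,b)\in A\setminus X$, and put $u=(i,a)$. Then $u\in X$ and $P(u)\subseteq X$. Taking $Y=\{u\}$ gives an edge of $\Phi_u$ inside $S$. Hence $\rho(\Phi_a)\leq q^{-3K}\leq D^{-K}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{partition:thm}]
In the proof of Lemma \ref{rainbow:lem}, replace the complete graph by the graph $F$ of Lemma \ref{gadget:lem}. Property $(\dagger)$ still holds, by that lemma with $r=m/4$ and $Y=\emptyset$. The only other property of $F$ we used was $\bc(F)\leq q^{1/(4m)}$, so the conclusions of Lemma \ref{rainbow:lem} are unchanged. In addition, the calculation (\ref{cost:eq}) now gives $\bp(\Gamma_{a,X})\leq D$ for all $a$ and $X$.

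Use these graphs in the proof of Theorem \ref{cover:thm}. The resulting graph $G$ satisfies $\omega(G)\leq2^s$ and (\ref{main:eq}). It is the union of the graphs $G_a\times\Gamma_{a,X}$, which we list as $G'_1,\dots,G'_{t'}$. Here $t'\leq t2^m$ does not depend on $p$, and $\bp(G'_j)\leq4phD$ by (\ref{count:eq}).

Apply Lemma \ref{disjoint:lem} with parameters $t'$, $K'=\lceil st'/\gamma\rceil$ and $D'=p^{\gamma/t'}$, and put
\[
G'=\bigcup_{j=1}^{t'}(G'_j\times\Phi_j).
\]
This union is edge-disjoint because the $\Phi_j$ are. So by (\ref{count:eq}) and Lemma \ref{product:lem}, for large $p$
\[
\bp(G')\leq16t'phDD'\leq p^{1+5\gamma},\qquad
\rho(G')\leq p^\gamma\rho(G)+p^{-s}\leq p^{-s+5\gamma}.
\]
Projection onto the first factor is a homomorphism from $G'$ to $G$, so $\omega(G')\leq2^s$. Choosing $p$ as before, with $5\gamma$ in place of $3\gamma$, proves the first statement. The second follows from $\chi(G')\geq1/\rho(G')$ and the upper bound noted above.
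\end{proof}

\section{Further Questions}

Our $o(1)$ terms tend to zero very slowly, because the known digraphs in Theorem \ref{digraph:thm} are so large. On the other hand, the bound for $l=3$ in \cite{JM} only shows that a logarithmic factor must be lost.

\begin{q}
For fixed $l$ and $k\geq d$, is $R_d(k,l)$ within a power of $\log d$ of $kd^{\lfloor\log(l-1)\rfloor}$?
\end{q}

We have not determined $R_d(k,l)$ when $k$ is much smaller than $d$, except for $l=3$. In that case Theorem \ref{ramsey:thm}, monotonicity in $d$ and the bound $R_d(k,3)\leq k^2$ give
\[
R_d(k,3)=k\min\{k,d\}^{1-o(1)}
\]
as $k$ and $d$ both tend to infinity. For larger $l$ the exponent of $k$ is $1+\lfloor\log(l-1)\rfloor$ when $d=k$. When $d=k^{l-1}$ we have reached the ordinary Ramsey number, and the exponent is $l-1$ by \cite{Bra}.

\begin{q}
For fixed $l\geq4$ and $1<\delta<l-1$, what is the exponent of $k$ in $R_d(k,l)$ when $d=\lfloor k^\delta\rfloor$?
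\end{q}

Finally, the voting model of \cite{BNSTW} suggests the more general hypothesis that among any $l$ subcubes some $r$ have a common point. We have dealt with $r=2$. It would be interesting to know the exponent of $d$ for larger $r$, starting with the case in which some three of any five subcubes have a common point.

\begin{thebibliography}{99}

\bibitem{AR} N.~Alon and V.~R\"odl, Sharp bounds for some multicolor Ramsey numbers, \emph{Combinatorica} 25 (2005), 125--141.

\bibitem{AHLNVW} Y.~Anbalagan, H.~Huang, S.~Lovett, S.~Norin, A.~Vetta and H.~Wu, Large supports are required for well-supported Nash equilibria, \emph{Proc. APPROX/RANDOM} (2015); arXiv:1504.03602.

\bibitem{BBGJK} K.~Balodis, S.~Ben-David, M.~G\"o\"os, S.~Jain and R.~Kothari, Unambiguous DNFs and Alon--Saks--Seymour, \emph{Proc. FOCS} (2021).

\bibitem{BNSTW} D.~Berg, S.~Norine, F.~E.~Su, R.~Thomas and P.~Wollan, Voting in agreeable societies, \emph{Amer. Math. Monthly} 117 (2010), 27--39.

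\bibitem{Bra} D.~Brada\v{c}, Off-diagonal Ramsey numbers, arXiv:2605.28793.

\bibitem{CFR} D.~Conlon, J.~Fox and V.~R\"odl, Hedgehogs are not colour blind, arXiv:1511.00563.

\bibitem{DR} A.~Dudek and V.~R\"odl, On $K_s$-free subgraphs in $K_{s+k}$-free graphs and vertex Folkman numbers, \emph{Combinatorica} 31 (2011), 39--53.

\bibitem{Erd} P.~Erd\H os, Graph theory and probability, \emph{Canad. J. Math.} 11 (1959), 34--38.

\bibitem{FK} D.~G.~Fon-Der-Flaass and A.~V.~Kostochka, Covering boxes by points, \emph{Discrete Math.} 120 (1993), 269--275.

\bibitem{Fox} J.~Fox, A note on the Alon--Saks--Seymour problem, arXiv:2605.28915.

\bibitem{Gal} T.~Gallai, Transitiv orientierbare Graphen, \emph{Acta Math. Acad. Sci. Hungar.} 18 (1967), 25--66.

\bibitem{Goos} M.~G\"o\"os, Lower bounds for clique vs.\ independent set, \emph{Proc. FOCS} (2015).

\bibitem{Hai} J.~A.~Haight, Difference covers which have small $k$-sums for any $k$, \emph{Mathematika} 20 (1973), 109--118.

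\bibitem{Haj} S.~Hajebi, Lexicographic amplification for directed hypergraphs, arXiv:2612.06264.

\bibitem{HS} H.~Huang and B.~Sudakov, A counterexample to the Alon--Saks--Seymour conjecture and related problems, \emph{Combinatorica} 32 (2012), 205--219.

\bibitem{JM} J.~R.~Johnson and K.~Markstr\"om, Tur\'an and Ramsey properties of subcube intersection graphs, arXiv:1110.4283.

\bibitem{Kar} Gy.~K\'arolyi, On point covers of parallel rectangles, \emph{Period. Math. Hungar.} 23 (1991), 105--107.

\bibitem{MaV} S.~Mattheus and J.~Verstraete, The asymptotics of $r(4,t)$, \emph{Ann. of Math.} 199 (2024), 919--941.

\bibitem{MuV} D.~Mubayi and J.~Verstraete, A note on pseudorandom Ramsey graphs, \emph{J. Eur. Math. Soc.} 26 (2024), 153--161.

\bibitem{Pab} C.~Pabbaraju, Optimal unambiguous DNFs and Alon--Saks--Seymour, arXiv:2608.02533.

\bibitem{RM} R.~Raz and P.~McKenzie, Separation of the monotone NC hierarchy, \emph{Combinatorica} 19 (1999), 403--435.

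\bibitem{Tom} I.~Tomon, Lower bounds for piercing and coloring boxes, arXiv:2209.09887.

\end{thebibliography}

\end{document}
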